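\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,mathrsfs,geometry}

\title{Periodicity for symmetric powers and their Steenrod indecomposables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Polynomial functor, symmetric power, Steenrod algebra, Peterson hit problem, representation stability.}

\newtheorem{THM}{Theorem}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\kf}{\Bbbk}
\newcommand{\f}{\mathscr{F}}
\newcommand{\stp}{\mathscr{P}}
\newcommand{\cala}{\mathscr{A}}
\newcommand{\calc}{\mathscr{C}}
\newcommand{\calr}{\mathscr{R}}
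\newcommand{\cald}{\mathscr{D}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\qa}{\mathfrak{Q}}
\newcommand{\strunc}{\overline{S}}
\newcommand{\ml}{\mathsf{m}}
\newcommand{\IL}{\mathsf{L}}
\newcommand{\SQ}{\mathsf{S}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\LP}{\mathbb{L}\Psi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\begin{abstract}
Powell conjectured that, over $\mathbb{F}_2$, the quotients of the Steenrod indecomposables $Q^n$ of the symmetric powers by their polynomial filtration are periodic, both in the Grothendieck group and as lattices of subobjects. We prove both conjectures in the full conjectured range, after a necessary correction to the period in one family of cases, and extend them to all primes. In the same range we compute the class of every filtration quotient of $Q^n$.

The periodicity is induced by an explicit exact and fully faithful functor, which also yields representation stability for categories of polynomial functors.
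\end{abstract}

\maketitle

\section{Introduction}

Let $\kf=\mathbb{F}_p$. The algebra $\cala$ of Steenrod reduced powers acts on the symmetric algebra $S^*(V)$, and the Peterson hit problem asks for the structure of $Q^*(V)=\kf\otimes_{\cala}S^*(V)$. Most work on this problem fixes the dimension of $V$ (see \cite{WW}). Powell \cite{Pow} instead studies $Q^n$ in the category $\f$ of functors on finite-dimensional $\kf$-vector spaces.

Let $p_dS^n$ be the largest subfunctor of $S^n$ of polynomial degree at most $d$, and let $Q^n[d]$ be its image in $Q^n$. The subquotient $Q^n_d=Q^n[d]/Q^n[d-1]$ is a quotient of $\qa^n_d$, the degree $n$ part of $\kf\otimes_\cala(p_dS^*/p_{d-1}S^*)$. These functors vanish unless $n=d+(p-1)t$ for some $t\geq0$.

For $p=2$, Powell deduces from Harman's theorem \cite{Har} that the approximations $\qa^n_d$ are periodic as strict polynomial functors. He makes two conjectures on the functors $Q^n$ themselves \cite[Conjectures 1 and 2]{Pow}. Suppose that $d>2t$, that $e>d$ and that $e\equiv d \bmod 2^{\lceil\log_2t\rceil}$. The first conjecture says that the composition factors of $Q^{e+t}/Q^{e+t}[e-1]$ are obtained from those of $Q^{d+t}/Q^{d+t}[d-1]$ by appending $1^{e-d}$ to their highest weights. The second says that these two functors have isomorphic lattices of subobjects, compatibly with the first. He also asks for a theory at odd primes.

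Our main result holds at every prime. Write $F^\lambda$ for the simple functor whose top cross-effect is the simple module $D^\lambda$ of the symmetric group, and write $\lambda=(c,\mu)$, where $c$ is the first part.

\begin{THM}\label{THM:main}
(Theorem \ref{thm:Q}.)
Let $t\geq1$, $d>pt$ and $n=d+(p-1)t$, and let $N>t$ be a power of $p$. There is an explicit functor $\Phi:\f\to\f$ such that
\[
\Phi\big(S^{n+N}/p_{d+N-1}S^{n+N}\big)\cong S^n/p_{d-1}S^n,\qquad
\Phi\big(Q^{n+N}/Q^{n+N}[d+N-1]\big)\cong Q^n/Q^n[d-1].
\]
In both cases $\Phi$ induces an isomorphism of lattices of subobjects. It is exact and fully faithful on subquotients, and it sends each composition factor $F^{(c+N,\mu)}$ to $F^{(c,\mu)}$.
\end{THM}

This settles the two conjectures.

\begin{COR}\label{COR:conj}
(Corollary \ref{cor:conj} and Proposition \ref{prop:sharp}.)
Let $p=2$ and $t\geq1$. If $t$ is not a power of $2$, both conjectures hold as stated. If $t$ is a power of $2$, both hold for $e\equiv d\bmod 2t$, and both fail for $e=d+t$, for every $d>2t$.
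\end{COR}

The exception reflects the fact that $\binom{x}{t}\bmod p$ has period the least power of $p$ strictly greater than $t$. The bound $d>2t$ cannot be weakened (Remark \ref{rem:range}).

A further problem raised in \cite{Pow} is to understand the kernel of $\qa^n_d\twoheadrightarrow Q^n_d$. For $p=2$ and $d>2t$, it is shown there to vanish when $t\leq5$. It vanishes throughout the stable range, and the class of $Q^n_d$ has a closed form in terms of the truncated symmetric powers $\strunc^i$.

\begin{THM}\label{THM:formula}
(Theorem \ref{thm:formula}.)
If $d>pt$ and $n=d+(p-1)t$, then $\qa^n_d\cong Q^n_d$ and, in the Grothendieck group of $\f$,
\[
[Q^n_d]=\sum_{i=0}^t\chi_i\sum_{\omega}\Big[\bigotimes_{l\geq0}\strunc^{\omega_l}\Big],
\qquad\text{where}\quad
\sum_i\chi_iq^i=\prod_{l\geq1}\big(1-q^{(p^l-1)/(p-1)}\big).
\]
The inner sum is over the sequences $\omega$ with $\sum\omega_l=d$ and $\sum p^l\omega_l=n-(p-1)i$.
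\end{THM}

Let $\f_n^{\geq c}$ be the category of finite functors of degree at most $n$ that vanish on $\kf^{c-1}$. Stability for these categories is obtained in \cite[Theorem 2]{Pow} only for their Grothendieck groups.

\begin{THM}\label{THM:cat}
(Corollary \ref{cor:cat}.)
Let $n>pt$ and let $N>\max(t,2)$ be a power of $p$. There is an exact, fully faithful functor $\f_{n+N}^{\geq n+N-t}\to\f_n^{\geq n-t}$ which is bijective on isomorphism classes of simple objects and on lattices of subobjects. For fixed $t$ and $N$, it is an equivalence for all but finitely many $n$.
\end{THM}

We do not obtain an explicit threshold in the last assertion. The other results do not use it.

Periodicity for Schur algebras and symmetric groups is due to Henke and Koenig \cite{HK} and to Harman \cite{Har}. Hone, Klein, Pauwels, Sherman, Yacobi and Zhang \cite{HKP} realize it, over an algebraically closed field, as the Tate cohomology of a generic element of the group algebra of an elementary abelian group. Our $\Phi$ is a version of their functor. We choose the element so that the construction descends to $\mathbb{F}_p$ and acquires a grading, and the grading forces exactness on extensions in $\f$. The main difficulty is that, for $d$ near $pt$, the cross-effects of our functors lie outside the stable range for symmetric groups. We overcome this by passing to images of norm operators, which are smaller modules.

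\bigskip
{\bf Organization of the paper:}
Section \ref{sect:back} collects the background. Section \ref{sect:phi} constructs $\Phi$ and studies it on representations of symmetric groups. Section \ref{sect:poly} proves representation stability for polynomial functors, and Section \ref{sect:Q} applies this to $S^*$ and $Q^*$.

\begin{nota}
The \emph{depth} of a sequence $\omega=(\omega_0,\omega_1,\ldots)$ of natural numbers is $\sum_{l\geq1}\omega_l$. Thus a partition $(c,\mu)$ has depth $|\mu|$. The dominance order is written $\trianglerighteq$. Modules and values of functors are finite-dimensional, and $\epsilon$ denotes the trivial or the sign character.
\end{nota}

\section{Functors and symmetric groups}\label{sect:back}

This section recalls the standard facts that we use and proves one lemma on norms.

\subsection{Multilinear parts}\label{subsect:ml}

For $F\in\f$, let $\partial^kF(V)$ be the summand of $F(V\oplus\kf^k)$ on which every diagonal matrix $\mathrm{diag}(a_1,\ldots,a_k)$, with $a_i\in\kf$, acts by $a_1\cdots a_k$. Put $\ml_kF=\partial^kF(0)$. These constructions are exact in $F$, commute with duality and carry actions of $\sym_k$.

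Let $\stp_m$ be the category of strict polynomial functors of degree $m$. For $X\in\stp_m$, the module $\ml_kX$ is the sum of the weight spaces $X\langle\alpha\rangle$, where $\alpha$ has $k$ parts, all positive and congruent to $1$ modulo $p-1$. We write $\delta^kX\in\stp_{m-k}$ for the part of $X(-\oplus\kf^k)$ of weight $(1^k)$.

For the following, see \cite{Kuh,PS} and \cite[Chapter 6]{Gre}. Suppose that $F$ has degree at most $m$. Then $Z=\ml_mF$ is its $m$th cross-effect, so vanishes exactly when $F$ has degree less than $m$. There are natural maps
\begin{equation}\label{eqn:norm}
T^m\otimes_{\sym_m}Z\longrightarrow F\longrightarrow(T^m\otimes Z)^{\sym_m},
\end{equation}
where $T^m$ is the tensor power. They become isomorphisms under $\ml_m$, and their composite is the norm. The image $\IL(Z)$ of the norm is a strict polynomial functor with weight spaces
\[
\IL(Z)\langle\alpha\rangle\cong\nu_\alpha Z,\qquad \nu_\alpha=\sum_{g\in\sym_\alpha}g,
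\]
where $\sym_\alpha$ is the Young subgroup. It is a subquotient of $F$, and it equals $F$ if no non-zero subobject or quotient of $F$ is killed by $\ml_m$. The same holds in $\stp_m$.

The simple objects of $\f$ are the functors $\IL(D)$, with $D$ a simple module for some symmetric group. They are self-dual, with endomorphism ring $\kf$. For $\lambda$ a $p$-regular partition we put $F^\lambda_\epsilon=\IL(D^\lambda\otimes\epsilon)$, and we omit $\epsilon$ when it is trivial.

\subsection{Modules of bounded depth}

The permutation module $M^\omega$ has as basis the words in which the letter $l$ occurs $\omega_l$ times.

\begin{defn}
Let $\calr_m^a$ be the category of subquotients of finite direct sums of $\sym_m$-modules $M^\omega$ with $\omega$ of depth at most $a$. It is zero if $a<0$.
\end{defn}

These categories are stable under duality and restriction. The simple objects of $\calr^a_m$ are the $D^\lambda$ with $\lambda$ of depth at most $a$ \cite{Jam}.

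\begin{lem}\label{lem:norm}
Let $Z\otimes\epsilon\in\calr_m^a$, and suppose that $\sym_\alpha$ fixes the last $k$ positions. Then
\[
\nu_\alpha Z\otimes\epsilon\in\calr_k^{a-x(\alpha)},\qquad\text{where } x(\alpha)=\sum_l\max(0,\alpha_l-p+1).
\]
\end{lem}

\begin{proof}
It suffices to treat $Z=M^\omega\otimes\epsilon$. A word with $p$ zeros in one block of $\alpha$ is fixed by a $p$-cycle in $\sym_\alpha$, so it is killed by $\nu_\alpha$. Every other word has at most $a-x(\alpha)$ non-zero letters in the last $k$ positions.
\end{proof}

\subsection{The highest weight structure}\label{subsect:hw}

Let $L(\kappa)$ be the simple strict polynomial functor of highest weight $\kappa$. It is non-zero on $\kf^l$ exactly when $\kappa$ has at most $l$ parts. It is convenient to index by columns, so we write $L^\lambda=L(\lambda')$ and let $\Delta^\lambda$ and $\nabla^\lambda$ be the corresponding Weyl and dual Weyl functors. Put $\Lambda^\omega=\bigotimes_l\Lambda^{\omega_l}$ and $f=\ml_m\otimes\sgn$. We use the following facts about $\stp_m$ \cite{Don,Gre,Kra}.
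\begin{enumerate}
\item $\Ext^*(\Delta^\lambda,\nabla^\kappa)$ is $\kf$ in degree zero if $\lambda=\kappa$, and is zero otherwise. The head of $\Delta^\lambda$ is $L^\lambda$, and its other composition factors are $L^\kappa$ with $\kappa\triangleright\lambda$.
\item $\Lambda^\lambda$ is self-dual and contains $\Delta^\lambda$. The quotient is filtered by functors $\Delta^\kappa$ with $\kappa\triangleright\lambda$.
\item $\Hom(\Lambda^\omega,\Lambda^\eta)$ has a basis $\xi_A$ indexed by the matrices of natural numbers with row sums $\omega$ and column sums $\eta$. The map $\xi_A$ is the composite of coproducts into $\bigotimes\Lambda^{A_{ij}}$, the signed shuffle, and products.
\item $f\Lambda^\omega=M^\omega$. If $\lambda$ is $p$-regular then $fL^\lambda=D^\lambda$, so that $L^\lambda=F^\lambda_{\sgn}$. Otherwise $fL^\lambda=0$. Every submodule of $fX$ has the form $fX'$ with $X'\subset X$.
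\end{enumerate}

Let $\stp_m^{\geq m-a}$ be the Serre subcategory generated by the $L^\lambda$ of depth at most $a$. A \emph{model} of depth at most $a$ is a bounded complex of finite sums of functors $\Lambda^\omega$ of depth at most $a$. By (1) and (2), morphisms between models in $D^b(\stp_m)$ are homotopy classes of chain maps. Moreover, for an upward closed set of partitions, the four families $\Lambda^\lambda$, $\Delta^\lambda$, $\nabla^\lambda$ and $L^\lambda$ generate the same triangulated subcategory. Hence every object of $\stp_m^{\geq m-a}$ is isomorphic in $D^b(\stp_m)$ to a model of depth at most $a$. With (4), this shows that $\calr^a_m$ is the essential image of $\stp_m^{\geq m-a}$ under $f$.

\section{The periodicity functor}\label{sect:phi}

Throughout this section and the next, $N=p^r$ with $r\geq1$.

\subsection{Construction}

Let $K$ be the field with $N$ elements, and regard $\sym_N$ as the group of permutations of $K$. It contains the group $\mathcal{T}$ of translations $\tau_a$, the homotheties $h_u$ for $u\in K^\times$, and the Frobenius $\sigma$. Put
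\[
z=\sum_{a\in K^\times}a^{-1}(\tau_a-1)\in K[\mathcal{T}].
\]
Then $z^p=0$ and $h_uzh_u^{-1}=uz$.

For a $\kf\sym_N$-module $Z$, the semilinear operator $b\otimes v\mapsto b^p\otimes\sigma v$ on $K\otimes Z$ commutes with $z$. It also preserves each eigenspace $\{h_u=u^i\}$. By Galois descent, its fixed points form a $\kf$-form $\widetilde Z$ of $K\otimes Z$. This is a $\mathbb{Z}/(N-1)$-graded module over $\kf[z]/(z^p)$, with $z$ in degree $1$, and it depends exactly on $Z$.

\begin{defn}
Let $\Phi Z=\ker z/\operatorname{im}z^{p-1}$, formed in $\widetilde Z$. The module $Z$ is \emph{good} if $\widetilde Z$ is the sum of a free module and a trivial module concentrated in degree $0$.
\end{defn}

\begin{lem}\label{lem:good}
\
\begin{enumerate}
\item If $Z$ is a direct sum of subspaces which are permuted by $\mathcal{T}$, none being fixed, then $\widetilde Z$ is free.
\item If $g$ is a monomorphism of good modules and $\Phi g$ is injective, then the cokernel of $g$ is good and $\Phi$ preserves the resulting short exact sequence. The dual statement holds for epimorphisms.
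\item If $N>2$, an extension of good modules is good, and $\Phi$ preserves the short exact sequence. If $N=2$, every module is good.
\item On good modules, $\Phi$ commutes with duality.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The $\mathcal{T}$-module $K\otimes Z$ is a sum of modules induced from proper subgroups. It is therefore filtered by modules $K[\mathcal{T}/B]\cong K[y]/(y^p)$, where $B$ is the kernel of $a\mapsto\mathrm{Tr}(ba)$ for some $b\neq0$. On such a module, modulo $y^2$, the element $z$ acts by $\sum_aa^{-1}\mathrm{Tr}(ba)\,y=-by$. Thus the module is free over $K[z]/(z^p)$.

(2) Free modules are injective, so the free part of the source splits off from $\widetilde g$. The remaining trivial part injects into the trivial part of the target, by hypothesis. Hence $\widetilde g$ is split.

(3) Free modules are projective and injective. A graded extension between trivial modules in degree $0$ splits when $N>2$, because $z$ has degree $1\neq0$ in $\mathbb{Z}/(N-1)$. The case $N=2$ is clear.

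(4) The antipode sends $z$ to $-z$. So the pairing between the $\kf$-forms of $Z$ and of its dual induces a pairing after applying $\Phi$, and this is perfect when $Z$ is good.
\end{proof}

In particular, suppose that $Z$ is the sum of a trivial $\sym_N$-module $Z_0$ and a module as in (1). Then $Z$ is good and $\Phi Z=Z_0$. On a map between two such modules, $\Phi$ gives the component between the trivial summands.

\begin{lem}\label{lem:complex}
Let $C$ be a bounded complex of good modules such that $C$ and $\Phi C$ have cohomology only in degree $0$. Then $H^0C$ is good and $\Phi H^0C\cong H^0\Phi C$, naturally in $C$.
\end{lem}

\begin{proof}
Shorten $C$ from both ends by repeated use of Lemma \ref{lem:good}(2).
\end{proof}

We apply $\Phi$ to an $\sym_{k+N}$-module through the last $N$ letters, obtaining an $\sym_k$-module. This commutes with restriction from $\sym_{k+N}$ to $\sym_{k'+N}$.

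\subsection{Strict polynomial functors}

For $X\in\stp_{k+N}$, put $\Psi X=\Phi(\delta^NX\otimes\sgn)\in\stp_k$. Then $f\Psi=\Phi f$, and $\Psi$ commutes with the functors $\delta^i$.

Suppose that $\omega$ has depth less than $N$ and that $\omega_0\geq N$. The module $\delta^N\Lambda^\omega(V)\otimes\sgn$ decomposes according to the distribution of the $N$ new basis vectors among the tensor factors. The only distribution fixed by $\mathcal{T}$ puts them all in $\Lambda^{\omega_0}$. So this module is good, and $\Psi\Lambda^\omega=\Lambda^{\omega^-}$, where $\omega^-$ is obtained by subtracting $N$ from $\omega_0$. Likewise $\Psi\xi_A=\xi_{A^-}$, where $N$ is subtracted from $A_{00}$, and $\Psi\xi_A=0$ if $A_{00}<N$.

If $\omega$ and $\eta$ have depths $a,b<N$, then $A_{00}\geq k+N-a-b$. Consequently
\begin{equation}\label{eqn:hom}
\Psi:\Hom(\Lambda^\omega,\Lambda^\eta)\stackrel{\cong}{\longrightarrow}\Hom(\Lambda^{\omega^-},\Lambda^{\eta^-})\qquad\text{if }a+b\leq k.
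\end{equation}

For $k\geq2a$, the next result is essentially that of \cite{HK,Har,HKP}. We also need the boundary case $k=2a-1$.

\begin{prop}\label{prop:strict}
Let $0\leq a<N$ and $k\geq\max(0,2a-1)$. If $C$ is a model of depth at most $a$ for $X\in\stp_{k+N}^{\geq k+N-a}$, then $\Psi C$ is a model for $\Psi X$, and the values of $\delta^NX\otimes\sgn$ are good. The functor $\Psi$ is exact on $\stp_{k+N}^{\geq k+N-a}$. If $k\geq2a$, it is an equivalence onto $\stp_k^{\geq k-a}$ sending $L^\lambda$ to $L^{\lambda^-}$.
\end{prop}

\begin{proof}
Applying $\Psi$ termwise to models of depth at most $a$ defines a triangulated functor $\LP$ with values in $D^b(\stp_k)$. On the spaces $\Hom(\Lambda^\omega,\Lambda^\eta)$ it is surjective, and it is bijective if $k\geq2a$.

We first find the kernel when $k=2a-1$. It is zero unless $\omega$ and $\eta$ both have depth $a$. In that case it is spanned by the unique $\xi_A$ with $A_{00}=N-1$. Put $\theta=(N+a-1,a)$, and let $\xi$ be this basis element for $\omega=\eta=\theta$. Every map in the kernel factors through $\xi$, by associativity and coassociativity.

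Up to sign, $f\xi$ is the disjointness matrix of the $a$-subsets of a set with $N+2a-1$ elements. Two disjoint $a$-subsets are both disjoint from exactly $\binom{N-1}{a}\equiv\pm1$ such subsets. Since $\xi^2$ is a multiple of $\xi$, it follows that one of $\pm\xi$ is idempotent. Let $E$ be its image. Then $\LP E=0$, and the description of the kernel shows that composition identifies it with
\begin{equation}\label{eqn:kernel}
\Hom(\Lambda^\omega,E)\otimes\Hom(E,\Lambda^\eta).
\end{equation}
Each $\kappa\triangleright\theta$ has depth less than $a$, so there are no non-zero maps between $E$ and $\Lambda^\kappa$ in either direction. As $E$ is a non-zero summand of $\Lambda^\theta$, facts (1) and (2) of Section \ref{subsect:hw} give $E\cong\Delta^\theta\cong\nabla^\theta$.

Now let $\lambda$ be any partition of depth at most $a$, with $\lambda\neq\theta$ if $k=2a-1$. Then $\lambda^-$ is a partition. Let $\cald_\lambda$ be the triangulated category generated by the $\Lambda^\kappa$ with $\kappa\triangleright\lambda$. The object $\Delta^\lambda$ is characterized by having a map to $\Lambda^\lambda$ with cone in $\cald_\lambda$ and by $\Hom^*(\Delta^\lambda,\cald_\lambda)=0$. The functor $\LP$ maps $\cald_\lambda$ into $\cald_{\lambda^-}$, and every generator of $\cald_{\lambda^-}$ is the image of a generator. It also preserves the vanishing condition. Indeed, the only possible change to the relevant $\Hom$ complexes comes from \eqref{eqn:kernel}, and $\Hom^*(\Delta^\lambda,E)=0$. Thus $\LP\Delta^\lambda\cong\Delta^{\lambda^-}$, and dually $\LP\nabla^\lambda\cong\nabla^{\lambda^-}$.

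Descending induction on $\lambda$, using $\Delta^\lambda\twoheadrightarrow L^\lambda$, shows that $\LP L^\lambda$ has no cohomology in positive degrees. Dually it has none in negative degrees. Hence $\LP X$ is concentrated in degree $0$ for every $X$. Lemma \ref{lem:complex} gives goodness and a natural isomorphism $\LP X\cong\Psi X$, so $\Psi$ is exact.

For $k\geq2a$, the functor $\LP$ is an equivalence between the two categories of models, by \eqref{eqn:hom}. The last assertion follows, since $L^\lambda$ is the head of $\Delta^\lambda$.
\end{proof}

\subsection{Symmetric groups}

\begin{cor}\label{cor:sym}
Let $0\leq a<N$ and $k\geq\max(0,2a-1)$.
\begin{enumerate}
\item The objects of $\calr^a_{k+N}$ are good, and $\Phi$ is exact on $\calr^a_{k+N}$.
\item If $k>2a$, then $\Phi D^\lambda=D^{\lambda^-}$ for each simple object $D^\lambda$ of $\calr^a_{k+N}$, and $\Phi$ sends non-split short exact sequences in $\calr^a_{k+N}$ to non-split ones.
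\item Let $D=D^{(c+N,\mu)}$ with $j=|\mu|<\min(c,N)$, and suppose that $a+j\leq k\leq c+j$. If $Z\in\calr^a_{k+N}$ and $g:Z\to D$ is a non-zero $\sym_{k+N}$-map, then $\Phi g\neq0$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) follows from Proposition \ref{prop:strict} on applying $f$, since objects and their submodules lift along $f$.

For (2), $\lambda$ is $p$-regular if and only if $\lambda^-$ is. This gives the first claim, and shows that $\Phi$ kills no non-zero object. As $\Psi$ is an equivalence, every submodule of $\Phi Z$ comes from a submodule of $Z$. So complements lift.

For (3), we may assume by (1) that $g$ is injective. Put $i=c+j-k$ and $Y=\delta^iL^{(c+N,\mu)}$, so that $fY$ is the restriction of $D$. We have $\Psi Y=\delta^iL^{(c,\mu)}$. Both $Y$ and $\Psi Y$ embed in sums of tensor powers, so neither has a non-zero subobject killed by $f$. Let $X\subset Y$ be generated by $Z$. Then $X=\IL(Z\otimes\sgn)$, which is a subquotient of any lift of $Z$. Thus $X$ has a model $C$ of depth at most $a$.

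Applying $\delta^i$ to a model of depth at most $j$ for $L^{(c+N,\mu)}$ gives such a model $C'$ for $Y$. By Proposition \ref{prop:strict} for $X$ and for $L^{(c+N,\mu)}$, the complexes $\Psi C$ and $\Psi C'$ are models for $\Psi X$ and $\Psi Y$. The inclusion $X\subset Y$ is represented by a chain map $C\to C'$ that is not null-homotopic. By \eqref{eqn:hom}, neither is its image under $\Psi$. So $\Psi X\to\Psi Y$ is non-zero, and it remains so after applying $f$.
\end{proof}

\section{Representation stability for polynomial functors}\label{sect:poly}

This section transfers periodicity from symmetric groups to $\f$. For $F\in\f$, put
\[
\Phi_\epsilon F(V)=\Phi(\partial^NF(V)\otimes\epsilon),
\]
and call $F$ \emph{good} if all the modules $\partial^NF(V)\otimes\epsilon$ are good.

\begin{defn}
Let $\calc_\epsilon(t,b)$ be the category of finite functors whose composition factors are of the form $F_\epsilon^{(c,\mu)}$ with $c\geq b$ and $|\mu|\leq t$. Let $\calc'_\epsilon(t,b)$ be the full subcategory of those $F$ such that $\ml_kF\otimes\epsilon\in\calr^t_k$ for all $k$.
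\end{defn}

Both categories are closed under subquotients, finite sums and duality.

\begin{thm}\label{thm:main}
Let $t<N$ and $b>(p-1)t$. Let $\calc$ be either $\calc'_\epsilon(t,b+N)$ or, provided that $\epsilon=\sgn$ and $N>2$, the category $\calc_\epsilon(t,b+N)$. Then $\Phi_\epsilon:\calc\to\calc_\epsilon(t,b)$ is exact and fully faithful, and sends $F_\epsilon^{(c+N,\mu)}$ to $F_\epsilon^{(c,\mu)}$. For every $F\in\calc$, it induces an isomorphism between the lattices of subobjects of $F$ and $\Phi_\epsilon F$.
\end{thm}

For the proof we fix these data and twist the module conventions by $\epsilon$. Thus $\Phi$ denotes $\Phi_\epsilon$ on functors and $\Phi(-\otimes\epsilon)\otimes\epsilon$ on modules. A module $Z$ is called good if $Z\otimes\epsilon$ is good, and has \emph{depth at most $a$} if $Z\otimes\epsilon\in\calr^a$. With these conventions, $\ml_k\Phi F=\Phi\ml_{k+N}F$.

\subsection{Simple functors and exactness}

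\begin{prop}\label{prop:simple}
If $c\geq b$ and $|\mu|\leq t$, then $F_\epsilon^{(c+N,\mu)}$ is good and $\Phi F_\epsilon^{(c+N,\mu)}\cong F_\epsilon^{(c,\mu)}$.
\end{prop}

\begin{proof}
Put $j=|\mu|$ and $m=c+j$, so that $m>pj$. Let $D=D^{(c+N,\mu)}\otimes\epsilon$ and $L=\IL(D)$. By Corollary \ref{cor:sym}, $D$ is good and $\Phi D=D^{(c,\mu)}\otimes\epsilon$.

Decompose $\partial^NL$ by weights in the last $N$ variables. The non-constant weights contribute a free module, by Lemma \ref{lem:good}(1). A constant weight other than $(1^N)$ has all its parts at least $p$, and its weight space is zero by Lemma \ref{lem:norm}, since $N>j$. It remains to consider $\delta^NL(V)$, which is the image of the norm of $\sym_m$ on $V^{\otimes m}\otimes D$.

We claim that, for each Young subgroup $\sym_\alpha\subset\sym_m$, the module $\nu_\alpha D$ is good, the map $\Phi D\to\Phi(\nu_\alpha D)$ is surjective and the map $\Phi(\nu_\alpha D)\to\Phi D$ is injective. On decomposing $V^{\otimes m}$ into weight spaces, the claim shows that $L$ is good and that $\Phi L(V)$ is the image of the norm on $V^{\otimes m}\otimes\Phi D$. This is the assertion.

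The factors of $\sym_\alpha$ on fewer than $p$ letters only pass to a direct summand, so we may discard them. Choose a chain of Young subgroups from $1$ to $\sym_\alpha$ in which each step either introduces a factor $\sym_p$ or adds one letter to an existing factor. Let $Z_i$ be the image on $D$ of the norm of the $i$th subgroup, with $Z_0=D$. Coset decompositions give a surjection $Z_{i-1}\to Z_i$ and an inclusion $Z_i\subset Z_{i-1}$.

By Lemma \ref{lem:norm}, $Z_i=0$ if $i>j$. If $i\leq j$, both maps are equivariant for a group $\sym_{k+N}$ with $k\geq m-pi$, and $Z_{i-1}$ has depth at most $a=j-i+1$. Now
\[
k\geq pj+1-pi=p(a-1)+1\geq2a-1.
\]
So Corollary \ref{cor:sym}(1) applies at every step, which proves the claim.
\end{proof}

\begin{cor}\label{cor:exact}
The objects of $\calc$ are good, $\Phi$ is exact on $\calc$, and it commutes there with duality.
\end{cor}

\begin{proof}
If $N>2$, use Proposition \ref{prop:simple}, Lemma \ref{lem:good}(3) and induction on length.

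If $N=2$, then $p=2$, $t\leq1$ and $\calc=\calc'_\epsilon(t,b+2)$. For $F\in\calc$, the module $\ml_{k+2}F$ has depth at most $t$, and it vanishes unless $k\geq b\geq2t$. So $\ml_k\Phi$ is exact for all $k$, by Corollary \ref{cor:sym}(1). This suffices, because the functors $\ml_k$ jointly detect non-zero finite functors.

The statement on duality is Lemma \ref{lem:good}(4).
\end{proof}

\subsection{Extensions}

\begin{prop}\label{prop:ext}
Let $0\to L_1\to F\to L_2\to0$ be a non-split sequence in $\calc$ with $L_1$ and $L_2$ simple. Then its image under $\Phi$ is non-split.
\end{prop}

\begin{proof}
Write $L_i=F_\epsilon^{(c_i+N,\mu_i)}=\IL(D_i)$, and put $j_i=|\mu_i|$ and $m_i=c_i+j_i$. By duality we may assume that $m_1\leq m_2$.

\emph{The case $m_1=m_2=m$.} Here $F=\IL(Z)$ with $Z=\ml_{m+N}F$, so $Z$ is a non-split extension of $D_2$ by $D_1$. If $\epsilon=\sgn$, which includes the case $p=2$, the strict polynomial functor $\IL(Z)$ has just the two composition factors $L^{(c_i+N,\mu_i)}$. So $Z$ has depth at most $a=\max(j_1,j_2)$, and $m>2a$. Otherwise $p$ is odd, $Z$ has depth at most $t$ by the definition of $\calc$, and $m\geq b>2t$. In both cases $\ml_m\Phi F=\Phi Z$ is non-split by Corollary \ref{cor:sym}(2).

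\emph{The case $m_1<m_2$.} No non-zero quotient of $F$ is killed by $\ml_{m_2+N}$. So $F$ is a quotient of the strict polynomial functor $X=T^{m_2+N}\otimes_{\sym_{m_2+N}}D_2$, by \eqref{eqn:norm}. The kernel of $X\to L_2$ is a strict subfunctor which maps onto $L_1$. Therefore one of its weight spaces has non-zero image in $D_1=\ml_{m_1+N}L_1$. The corresponding weight $\alpha$ has $m_1+N$ parts, all congruent to $1$ modulo $p-1$. In particular $m_2-m_1=(p-1)w$ for some $w\geq1$.

Let $\pi_\alpha:D_2=\ml_{m_2+N}F\to\ml_{m_1+N}F$ be induced by the linear map which identifies the basis vectors in each block of $\alpha$. Its image is the image of $X\langle\alpha\rangle$, so it meets $D_1$ non-trivially.

Form $\beta$ from $\alpha$ by replacing one part $u>1$ by the $p$ parts $(u-p+1,1^{p-1})$. Then $\pi_\alpha=\rho\pi_\beta$, where
\[
\rho:\ml_{m_1+p-1+N}F\to\ml_{m_1+N}F
\]
is induced by identifying $p$ basis vectors. The source of $\rho$ equals $\ml_{m_1+p-1+N}L_2$, so the image $E$ of $\pi_\beta$ is isomorphic to $\nu_\beta D_2$. It is non-zero and $x(\beta)\geq w-1$. Lemma \ref{lem:norm} therefore shows that $a=j_2-w+1$ is non-negative.

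Put $k=m_1-w=m_2-pw$. From $c_1>j_2$ and $m_2>pj_2$ we obtain
\[
k\geq a+j_1,\qquad k\geq p(a-1)+1.
\]
Thus $k\geq\max(0,2a-1)$. At least $k+N$ parts of $\alpha$ are equal to $1$, and we arrange that these come last. Then $\rho$ is $\sym_{k+N}$-equivariant, and $E$ has depth at most $a<N$ as an $\sym_{k+N}$-module, by Lemma \ref{lem:norm}. Let $Z=E\cap\rho^{-1}(D_1)$. The restriction $g:Z\to D_1$ of $\rho$ is non-zero, so $\Phi g\neq0$ by Corollary \ref{cor:sym}(3).

Suppose that $\Phi F=\Phi L_1\oplus G$. The map $\Phi\rho$ is induced by a linear map acting on the functor $\Phi F$, and its source is $\ml_{m_1+p-1}\Phi F=\ml_{m_1+p-1}G$. Its image therefore lies in $\ml_{m_1}G$. But this image contains that of $\Phi g$, which is a non-zero subspace of $\ml_{m_1}\Phi L_1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The functor $\Phi$ is exact by Corollary \ref{cor:exact}. For $X$ and $Y$ simple, Propositions \ref{prop:simple} and \ref{prop:ext} show that $\Hom(X,Y)\to\Hom(\Phi X,\Phi Y)$ is bijective and that $\Ext^1_\calc(X,Y)\to\Ext^1_\f(\Phi X,\Phi Y)$ is injective. By the five lemma and induction on length, these two statements hold for all $X,Y\in\calc$.

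A simple subobject of $\Phi F$ is isomorphic to $\Phi L$ for a composition factor $L$ of $F$, and its inclusion lifts by fullness. Induction on length now shows that every subobject of $\Phi F$ lifts. Since $\Phi$ is exact and faithful, the map on subobjects is injective and preserves sums and intersections.
\end{proof}

\begin{cor}\label{cor:cat}
Theorem \ref{THM:cat} holds, with the functor $\Phi_{\sgn}$.
\end{cor}

\begin{proof}
The simple objects of $\f_n^{\geq n-t}$ are the $F_\sgn^{(c,\mu)}$ with $c\geq n-t$ and $c+|\mu|\leq n$. So Theorem \ref{thm:main}, with $b=n-t$, gives all but the last assertion.

The category $\f_n^{\geq n-t}$ is equivalent to the category of modules over a finite-dimensional basic algebra $B_n$ (see \cite{Kuh}). The essential image of $\Phi_\sgn$ is a full subcategory closed under subquotients and finite sums, so it is the module category of a quotient of $B_n$. This quotient is basic, hence isomorphic to $B_{n+N}$. Thus $\dim B_{n+N}\leq\dim B_n$, with equality exactly when $\Phi_\sgn$ is an equivalence. In each residue class modulo $N$, the dimension can drop only finitely often.
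\end{proof}

\section{Representation stability for $S^*$ and $Q^*$}\label{sect:Q}

In this section $\epsilon$ is trivial and is omitted from the notation. We write $n=d+(p-1)t$.

\subsection{Periodicity}

Let $s_p(a)$ be the sum of the base $p$ digits of $a$. The functor $p_dS^n$ is spanned by the monomials $\prod x_i^{a_i}$ with $\sum s_p(a_i)\leq d$, and
\begin{equation}\label{eqn:graded}
p_dS^n/p_{d-1}S^n\cong\bigoplus_\omega\bigotimes_l\strunc^{\omega_l},
\end{equation}
where $\sum\omega_l=d$ and $\sum p^l\omega_l=n$ (see \cite[Section 5]{Pow}). Define the \emph{defect} of a monomial to be
\[
\sum_i\frac{a_i-s_p(a_i)}{p-1}\ \geq\ \sum_i\lfloor a_i/p\rfloor.
\]
Then $\SQ^n_t:=S^n/p_{d-1}S^n$ has as basis the monomials of defect at most $t$. The functor \eqref{eqn:graded} is the kernel of the projection $\SQ^n_t\to\SQ^n_{t-1}$. The functor $Q^n/Q^n[d-1]$ is the cokernel of the Steenrod operations
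\[
(P^i):\bigoplus_{i=1}^t\SQ^{n-(p-1)i}_{t-i}\longrightarrow\SQ^n_t.
\]

\begin{lem}\label{lem:phiS}
If $t<N$, then $\Phi\SQ^{n+N}_t\cong\SQ^n_t$, compatibly with the projections and the operations $P^i$.
\end{lem}

\begin{proof}
The module $\partial^N\SQ^{n+N}_t(V)$ has a basis of monomials $uy_1^{b_1}\cdots y_N^{b_N}$, where each $b_i$ is positive and congruent to $1$ modulo $p-1$. This basis is permuted by $\sym_N$. A monomial fixed by $\mathcal{T}$ has all $b_i$ equal. Their common value must be $1$, for otherwise the defect is at least $N$. So $u\mapsto uy_1\cdots y_N$ induces a natural isomorphism. By the Cartan formula, the component of $P^i(uy_1\cdots y_N)$ on the fixed monomials is $P^i(u)y_1\cdots y_N$.
\end{proof}

\begin{lem}\label{lem:inC}
If $d>pt$, then $\SQ^n_t\in\calc'(t,n-pt)$.
\end{lem}

\begin{proof}
A basis monomial of $\ml_k\SQ^n_t$ has at most $t$ exponents different from $1$. So $\ml_k\SQ^n_t\in\calr^t_k$, and each composition factor $F^{(c,\mu)}$ of $\SQ^n_t$ has $|\mu|\leq t$. It remains to show that $c\geq n-pt$.

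Fix $N>t$. Since $n-pt>(p-1)t$, the assertion for $n+N$ implies that for $n$, by Theorem \ref{thm:main} and Lemma \ref{lem:phiS}. As $N$ is prime to $p-1$, we may therefore assume that $n-pt=(p-1)l+1$ with $l$ large. In a monomial of defect at most $t$, the residues of the exponents modulo $p$ have sum at least $n-pt$. Hence $\SQ^n_t(\kf^l)=0$, and in particular every composition factor has degree $m>l$. It now suffices to show that $F^{(c,\mu)}$ is non-zero on $\kf^{\lceil c/(p-1)\rceil}$ when $|\mu|\leq t$ and $m=c+|\mu|$ is large.

The highest weight $\sigma_c$ of $\strunc^c$ has $\lceil c/(p-1)\rceil$ parts, all but the last equal to $p-1$. For $m$ large, the partitions $\sigma_{m-j}+\kappa$, with $\kappa$ a $p$-restricted partition of $j\leq t$, are $p$-restricted and pairwise distinct. The functor $L(\sigma_{m-j}+\kappa)$ is a composition factor of $\strunc^{m-j}\otimes T^j$, whose top cross-effect is $M^{(m-j,1^j)}$. So it equals some $F^{(c,\mu)}$ of degree $m$ with $|\mu|\leq j$.

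There are as many $p$-restricted as $p$-regular partitions of $j$. By induction on $j$, the functors $L(\sigma_{m-j}+\kappa)$ with $|\kappa|=j$ are thus exactly the $F^{(m-j,\mu)}$ with $|\mu|=j$. Their highest weights have $\lceil(m-j)/(p-1)\rceil$ parts, as required.
\end{proof}

\begin{thm}\label{thm:Q}
Theorem \ref{THM:main} holds. Moreover, $\Phi$ sends the surjection $\qa^{n+N}_{d+N}\to Q^{n+N}_{d+N}$ to the surjection $\qa^n_d\to Q^n_d$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:inC}, the functors $\SQ^{n+N-(p-1)i}_{t'}$ with $0\leq i$ and $0\leq t'\leq t-i$ all lie in $\calc'(t,n+N-pt)$. Theorem \ref{thm:main} applies to this category. Each functor in the statement is obtained from these by taking kernels, images and cokernels of maps built from projections and Steenrod operations. The result follows from Lemma \ref{lem:phiS} and the exactness of $\Phi$.
\end{proof}

\subsection{The subquotients $Q^n_d$}

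\begin{thm}\label{thm:formula}
Theorem \ref{THM:formula} holds.
\end{thm}

\begin{proof}
The case $t=0$ is clear. For $t\geq1$, both assertions for $d+N$ imply those for $d$, by Lemma \ref{lem:phiS} and Theorem \ref{thm:Q}. So we may assume that $d\geq2pt+t(t+1)$.

Grade $\cala$ by $|P^i|=i$. Its Poincar\'e series is $(\sum\chi_iq^i)^{-1}$ \cite{Mil}. Grade the $\cala$-module $G_d=p_dS^*/p_{d-1}S^*$ by defect. We claim that each $\ml_kG_d$ is free in degrees at most $t$.

Let $H_s$ be the subquotient of the $\cala$-module $\kf[x]$ spanned by the $x^a$ with $s_p(a)=s$. Then $\ml_kG_d$ is a direct sum of modules $H_{s_1}\otimes\cdots\otimes H_{s_k}$, with $\sum s_i=d$ and each $s_i$ equal to $1$ or at least $p$. In a monomial of defect at most $t$, the exponents that are at least $p$ have sum at most $2pt$. So a summand which is non-zero in degrees at most $t$ has at least $t(t+1)$ factors $H_1$. It has the form $X^{\otimes(t+1)}\otimes Y$, with $X=H_1^{\otimes t}$ and $Y$ non-negatively graded.

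The map $\cala\to X$ given by acting on $x_1\cdots x_t$ is injective in degrees at most $t$, since it sends the Milnor basis in this range to distinct monomial symmetric functions. Its cokernel $X'$ is zero in degree $0$. The tensor product of $\cala$ with any non-negatively graded module $W$ is free. Hence $X\otimes W$ is free in degrees at most $t$ whenever $X'\otimes W$ is. Applying this $t+1$ times reduces the claim to the module $X'^{\otimes(t+1)}\otimes Y$, which is zero in those degrees.

The claim also applies to each $G_{d'}$ with $d'>d$, and these modules filter $S^*/p_dS^*$. So $\mathrm{Tor}_1^\cala(\kf,S^*/p_dS^*)$ vanishes in polynomial algebra degree $n$, as this can be checked after applying the functors $\ml_k$. Therefore $\qa^n_d\to Q^n/Q^n[d-1]$ is injective, and $\qa^n_d\cong Q^n_d$.

Finally, filter $G_d$ by the submodules generated in degrees at most $i$. By the claim, the filtration quotients agree with $\cala\otimes\qa_d^{d+(p-1)i}$ in degrees at most $t$. Thus, modulo $q^{t+1}$,
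\[
\sum_i\big[\qa_d^{d+(p-1)i}\big]q^i=\Big(\sum_i\chi_iq^i\Big)\sum_i\big[p_dS^{d+(p-1)i}/p_{d-1}S^{d+(p-1)i}\big]q^i.
\]
The formula follows from \eqref{eqn:graded}.
\end{proof}

\subsection{The conjectures at the prime $2$}

From now on $p=2$, so that $\strunc^i=\Lambda^i$ and $F^\lambda=L(\lambda')$. Adding $N$ to the first part of $\lambda$ appends $1^N$ to the highest weight. Iterating Theorem \ref{thm:Q} gives the following.

\begin{cor}\label{cor:conj}
Conjectures 1 and 2 of \cite{Pow} hold whenever $e>d>2t$ and $e-d$ is divisible by the least power of $2$ strictly greater than $t$.
\end{cor}

Here the case $t=0$ is immediate, since $Q^d/Q^d[d-1]=\Lambda^d$. For $t\geq1$, the modulus is the one in \cite{Pow} unless $t$ is a power of $2$.

\begin{prop}\label{prop:sharp}
Let $t$ be a power of $2$ and let $d>2t$. The lengths of $Q^{d+t}/Q^{d+t}[d-1]$ and $Q^{d+2t}/Q^{d+2t}[d+t-1]$ differ by one.
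\end{prop}

\begin{proof}
Apply Theorem \ref{thm:formula} to each filtration quotient. The class of the first functor is then $[\Lambda^{d-t}\otimes\Lambda^t]$ plus an integral combination of classes $[\Lambda^\omega]$, where $\omega$ has depth less than $t$ and $\omega_0>t$. The class of the second is obtained by adding $t$ to the first exponent in every term.

For the terms of depth less than $t$, this does not change the length. When $t=1$ they are simple. When $t>1$, take $N=t$. As in Lemmas \ref{lem:phiS} and \ref{lem:inC}, the monomial basis shows that $\Lambda^{(\omega_0+N,\omega_1,\ldots)}$ is sent by $\Phi$ to $\Lambda^\omega$ and has all its modules $\ml_k$ of depth at most $t-1$. It vanishes on $\kf^{\omega_0+N-1}$, so lies in $\calc'(t-1,\omega_0+N)$, and Theorem \ref{thm:main} applies.

The composition factors of $\Lambda^{d-t}\otimes\Lambda^t$ in $\stp_d$ are the $L^{(d-j,j)}$ with $j\leq t$, and these remain simple in $\f$. So its length is that of $M^{(d-t,t)}$, namely
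\[
\sum_{0\leq j\leq i\leq t}\big[S^{(d-i,i)}:D^{(d-j,j)}\big],
\]
where $S^{(d-i,i)}$ is the Specht module. By James's theorem \cite[Theorem 24.15]{Jam}, the term indexed by $(i,j)$ is $1$ if $\binom{d-2j+1}{i-j}$ is odd, and is $0$ otherwise. By Lucas's theorem, replacing $d$ by $d+t$ changes the term $(i,j)=(t,0)$ and no other.
\end{proof}

Each of the two conjectures implies that these lengths are equal. This completes the proof of Corollary \ref{COR:conj}.

\begin{rem}\label{rem:range}
The conjectures do not extend to $d=2t>0$, for any period. By Theorem \ref{thm:formula}, $F^{(e-t,t)}$ is a composition factor of $Q^{e+t}_e$ for every $e>2t$. Removing $e-2t$ from the first part of its label gives $(t,t)$, which is not $2$-regular and so labels no simple functor.
\end{rem}

\end{document}
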